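\documentclass{amsart}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\Delta}}
\DeclareMathOperator{\AO}{AO}

\begin{document}

\title{Nearest Feasible Sets and Activities in Delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Morse's activities expansion for the transition polynomial of a delta-matroid. The proof rests on one extremal choice of a feasible set and one application of the symmetric exchange axiom. It uses no minors, no recurrence and no induction.
\end{abstract}

\maketitle

\section{Introduction}

Delta-matroids extend matroids by allowing bases, now called feasible sets, to have different sizes. Several polynomials of graphs and ribbon graphs are specializations of one delta-matroid invariant, the transition polynomial $Q_{(w,x,0)}(D;y)$ of Brijder and Hoogeboom \cite{BH}. Morse \cite{Morse} expanded this polynomial as a sum over feasible sets, generalizing the activities expansion of Tutte \cite{Tutte} and Crapo \cite{Crapo}. Our purpose is to give a simpler proof of that result (the terms are defined in Sections 2--4):

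\begin{theorem*}[Morse]
Let $D=(E,\F)$ be a delta-matroid with a totally ordered ground set. Among the points that are active and orientable with respect to $F\in\F$, let $i(F)$ count the internal ones and $j(F)$ the external ones. Then
\begin{equation*}
Q_{(w,x,0)}(D;y)=\sum_{F\in\F}w^{|E|-|F|}x^{|F|}\bigl(1+(w/x)y\bigr)^{i(F)}\bigl(1+(x/w)y\bigr)^{j(F)}.
\end{equation*}
\end{theorem*}

We know of two earlier proofs, and both depend on a recurrence from \cite{BH}. Morse unfolds the recurrence into a tree of minors, matches its leaves with the feasible sets, and shows through a series of lemmas that the points surviving in a leaf are the active orientable ones. Merino, Moffatt and Noble \cite{MMN} prove a more general expansion for multimatroids by induction, following fundamental circuits through minors, and then translate it into the language of delta-matroids.

Here we work directly with the sum defining the polynomial, in which the exponent of $y$ is the distance from a set $A\subseteq E$ to the feasible sets. We assign to $A$ a nearest feasible set $F$, breaking ties by the sum of the points of $A\sd F$. This choice forces every point of $A\sd F$ to be active and orientable, and the exchange axiom shows that no other feasible set has this property. The theorem follows by collecting terms. The whole argument is Lemma~\ref{lem:nearest} and the computation after it, and it quotes no outside result.

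The method has a history in matroid theory. Crapo \cite{Crapo} partitioned the subsets of a matroid into intervals indexed by bases. Dawson \cite{Dawson} obtained such a partition for any family of sets by minimizing $A\sd F$ colexicographically. For delta-matroids the partition is implicit in \cite{Morse} and explicit in \cite{MMN}. The argument closest to ours is that of Bernardi, K\'alm\'an and Postnikov \cite[Section 9]{BKP} for polymatroids, where the basis assigned to a lattice point is unique and is reached by exchanges that never increase the distance. Our contribution is to carry this idea over to delta-matroids, where a single choice yields the partition and the distance together.

\section{Preliminaries}

\subsection{Delta-matroids}
We write $X\sd Y$ for the symmetric difference of two sets. The notation $\{a,b\}$ allows $a=b$, in which case it means $\{a\}$.

\begin{definition}[\cite{Bouchet}]
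A \emph{delta-matroid} $D=(E,\F)$ consists of a finite set $E$ of \emph{points} and a nonempty family $\F$ of subsets of $E$, the \emph{feasible sets}, obeying the \emph{symmetric exchange axiom}: whenever $F,G\in\F$ and $a\in F\sd G$, some $b\in F\sd G$ satisfies $F\sd\{a,b\}\in\F$.
\end{definition}

Throughout, $D=(E,\F)$ is a delta-matroid with an arbitrary fixed total order on $E$. We label the points so that $E=\{1,\dots,n\}$ with its usual order.

\subsection{Distance}
The \emph{distance} from $A\subseteq E$ to $D$ is
\begin{equation*}
d(A)=\min_{F\in\F}|A\sd F|.
\end{equation*}
This is the least size of a feasible set of the \emph{twist} $D*A=(E,\{A\sd F:F\in\F\})$, written $r_{\min}(D*A)$ in \cite{Morse}.

\section{Interlacement and activities}

We recall the definitions of \cite{Morse}, stated without reference to twists.

\begin{definition}
Let $F\in\F$. A point $a$ is \emph{$F$-orientable} if $F\sd\{a\}\notin\F$. Two distinct points $a,b$, at least one of them $F$-orientable, are \emph{$F$-interlaced} if $F\sd\{a,b\}\in\F$. Two distinct points $a,b$, neither of them $F$-orientable, are \emph{$F$-interlaced} if $F\sd\{a,b\}\notin\F$.
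\end{definition}

\begin{definition}
With respect to $F\in\F$, a point is \emph{active} if no smaller point is $F$-interlaced with it. Points of $F$ are \emph{internal}, and the other points are \emph{external}. We write $\AO(F)$ for the set of points that are both active and orientable, and put
\begin{equation*}
i(F)=|\AO(F)\cap F|,\qquad j(F)=|\AO(F)\setminus F|.
\end{equation*}
\end{definition}

For an orientable point only the first case of interlacement arises, so
\begin{equation}\label{eq:AO}
a\in\AO(F)\quad\Longleftrightarrow\quad F\sd\{a,b\}\notin\F\ \text{ for every } b\le a.
\end{equation}
Here $b=a$ expresses orientability, and the values $b<a$ express activity. Larson \cite{Larson} takes this condition as the definition of activity.

\section{The expansion of the transition polynomial}

The transition polynomial $Q_{(w,x,z)}(D;y)$ of \cite{BH} is a sum over ordered partitions of $E$ into three parts. At $z=0$ only the partitions with empty third part contribute, which leaves the following.

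\begin{definition}[\cite{BH}]
The \emph{transition polynomial} $Q_{(w,x,0)}(D;y)$ is
\begin{equation}\label{eq:Q}
Q_{(w,x,0)}(D;y)=\sum_{A\subseteq E}w^{|E|-|A|}x^{|A|}y^{d(A)}.
\end{equation}
\end{definition}

We will group the terms of this sum by feasible sets, using the next lemma.

\begin{lemma}\label{lem:nearest}
For every $A\subseteq E$ there is exactly one $F\in\F$ with $A\sd F\subseteq\AO(F)$. This $F$ satisfies $|A\sd F|=d(A)$.
\end{lemma}

\begin{proof}
Among the feasible sets $F$ with $|A\sd F|=d(A)$, choose one for which the sum of the points of $S=A\sd F$ is least. Let $a\in S$ and $b\le a$. Replacing $F$ by $F\sd\{a,b\}$ replaces $S$ by $S\sd\{a,b\}$. If $b\in S$, this set has fewer points than $S$. If $b\notin S$, then $b<a$, and it has the same size as $S$ and a smaller sum. In both cases the choice of $F$ shows that $F\sd\{a,b\}\notin\F$. Thus $S\subseteq\AO(F)$ by \eqref{eq:AO}.

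It remains to prove uniqueness. Suppose that $G$ and $H$ are distinct feasible sets with $A\sd G\subseteq\AO(G)$ and $A\sd H\subseteq\AO(H)$. Let $a$ be the largest point of $G\sd H=(A\sd G)\sd(A\sd H)$. By symmetry we may assume $a\in A\sd G$, so that $a\in\AO(G)$. The exchange axiom gives $b\in G\sd H$ with $G\sd\{a,b\}\in\F$. Since $b\le a$, this contradicts \eqref{eq:AO}.
\end{proof}

The theorem of the introduction now follows.

\begin{theorem}\label{thm:main}
For every delta-matroid $D=(E,\F)$ and every total order on $E$,
\begin{equation*}
Q_{(w,x,0)}(D;y)=\sum_{F\in\F}w^{|E|-|F|}x^{|F|}\bigl(1+(w/x)y\bigr)^{i(F)}\bigl(1+(x/w)y\bigr)^{j(F)}.
\end{equation*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nearest}, each $A\subseteq E$ is uniquely of the form $F\sd S$ with $F\in\F$ and $S\subseteq\AO(F)$, and then $d(A)=|S|$. Also $|A|=|F|-|S\cap F|+|S\setminus F|$. Hence \eqref{eq:Q} becomes
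\begin{equation*}
Q_{(w,x,0)}(D;y)=\sum_{F\in\F}w^{|E|-|F|}x^{|F|}\sum_{S\subseteq\AO(F)}\Bigl(\frac{wy}{x}\Bigr)^{|S\cap F|}\Bigl(\frac{xy}{w}\Bigr)^{|S\setminus F|}.
\end{equation*}
The inner sum is a product with a factor $1+wy/x$ for each of the $i(F)$ points of $\AO(F)\cap F$, and a factor $1+xy/w$ for each of the $j(F)$ points of $\AO(F)\setminus F$.
\end{proof}

Since $i(F)\le|F|$ and $j(F)\le|E|-|F|$, the denominators cancel in each summand, so the theorem is an identity of polynomials.

\section{Interlace and Bollob\'as--Riordan expansions}

For completeness we recall how the other expansions of \cite{Morse} follow by substitution.

\subsection{The interlace polynomials}
The \emph{interlace polynomials} of \cite{BH} are $\bar q(D;x,y)=Q_{(1,x,0)}(D;y)$ and $q_\Delta(D;y)=\bar q(D;1,y)$.

\begin{cor}
We have
\begin{align*}
\bar q(D;x,y)&=\sum_{F\in\F}x^{|F|}(1+y/x)^{i(F)}(1+xy)^{j(F)},\\
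q_\Delta(D;y-1)&=\sum_{F\in\F}y^{i(F)+j(F)}.
\end{align*}
\end{cor}

\begin{proof}
Put $w=1$ in Theorem~\ref{thm:main}. For the second formula, also put $x=1$ and replace $y$ by $y-1$.
\end{proof}

\subsection{The Bollob\'as--Riordan polynomial}
Let $r_{\max}$ and $r_{\min}$ be the largest and smallest sizes of a feasible set of $D$. By results of Chun, Moffatt, Noble and Rueckriemen \cite{CMNR1,CMNR2}, combined as in \cite[Section 5.2]{Morse}, the two-variable Bollob\'as--Riordan polynomial $\tilde R$ satisfies
\begin{equation}\label{eq:BR}
\tilde R(D;x+1,y+1)=x^{r_{\max}/2}\,y^{-r_{\min}/2}\,Q_{(1,\sqrt{y/x},0)}(D;\sqrt{xy}).
\end{equation}

\begin{cor}
We have
\begin{equation*}
\tilde R(D;x,y)=\sum_{F\in\F}(x-1)^{(r_{\max}-|F|)/2}(y-1)^{(|F|-r_{\min})/2}x^{i(F)}y^{j(F)}.
\end{equation*}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the right side of \eqref{eq:BR}. The term indexed by $F$ is $x^{(r_{\max}-|F|)/2}y^{(|F|-r_{\min})/2}(1+x)^{i(F)}(1+y)^{j(F)}$. Now replace $x$ and $y$ by $x-1$ and $y-1$.
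\end{proof}

If $D$ is a matroid, then $r_{\min}=|F|=r_{\max}$ for all $F\in\F$, and this is the expansion of Tutte and Crapo.

\section{Conclusion}

The proof separates the expansion into two facts. The existence part of Lemma~\ref{lem:nearest}, which also supplies the exponent of $y$, holds for every nonempty family of subsets of $E$. The delta-matroid hypothesis is needed only for uniqueness, where the exchange axiom is applied to the largest point at which two feasible sets differ.

Both parts compare feasible sets under one fixed order. P\'ah\'an and T\'othm\'er\'esz \cite{PT} have given an expansion for ribbon graphs in which each quasi-tree carries its own order of the edges. It would be interesting to know whether that expansion also comes from a single extremal choice.

\end{document}
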